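# A short proof of exponential ergodicity for weakly nonlinear McKean–Vlasov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Butkovsky's theorem: a small nonlinear perturbation of a Veretennikov–Khasminskii drift has a unique invariant law, which attracts solutions exponentially fast. The theorem follows in a few lines from one estimate for ordinary diffusions. No Harnack inequality, PDE estimate or ergodic theorem is quoted. The proof works under the stated hypothesis, Lipschitz continuity in a quadratic Wasserstein distance. The original argument uses Lipschitz continuity in total variation, which that hypothesis does not imply. We also obtain convergence in $W_2$.

## 1. Statement and previous work

Let $\mathcal P$ be the set of probability measures on $\mathbb R^d$. For a signed measure $\sigma$, write $\|\sigma\|=|\sigma|(\mathbb R^d)$ and $\|\sigma\|_f=\int f\,d|\sigma|$. Let $W_2$ be the quadratic Wasserstein distance and $\rho_2\le W_2$ its version with cost $|x-y|^2\wedge1$. Put
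$$\mathbf d(\mu,\nu)=W_2(\mu,\nu)+\|\mu-\nu\|\in[0,\infty].$$

With $B$ a Brownian motion independent of $X_0$, consider
$$dX_t=\big(b_1(X_t)+\varepsilon b_2(X_t,\mu_t)\big)\,dt+dB_t,\qquad \mu_t=\operatorname{Law}(X_t).\tag{1}$$
A law $\pi$ is *invariant* if (1) has a solution with $\mu_t\equiv\pi$.

**Theorem.** *Let $b_1$ be $L$-Lipschitz, with $\langle b_1(x),x\rangle\le-r|x|$ for $|x|\ge M$, where $r>0$. Let $b_2$ be Borel, with $|b_2|\le D$ and*
$$|b_2(x,\mu)-b_2(y,\nu)|\le L\big(|x-y|+\mathbf d(\mu,\nu)\big).\tag{2}$$
*There are $\varepsilon_0,C,\theta>0$ such that, for every $\varepsilon\in[0,\varepsilon_0]$, equation (1) has exactly one invariant law $\pi^\varepsilon\in\mathcal P$, and every solution satisfies*
$$\mathbf d(\mu_t,\pi^\varepsilon)\le C\,I(\mu_0)^{1/2}e^{-\theta t},\qquad t\ge0,\qquad I(\mu_0)=\int e^{|x|}\mu_0(dx).$$

This contains the main theorem of Butkovsky [1, Theorem 3.1]. He assumes (2) with the smaller distance $\rho_2$, under which (1) is well posed [2]. He concludes that $\|\mu_t-\pi^\varepsilon\|\le C(1+I(\mu_0))e^{-\theta t}$, with constants depending on $\varepsilon$. (In [1], $e^{|x|}$ is printed as $e^x$.) The other theorem of [1], on nonlinear chains, is independent of this one and is proved in the appendix.

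### Previous proofs

The proof in [1] has six lemmas and imports the Hairer–Mattingly theorem and Wang's Harnack inequality. In the arXiv version, its Lemmas 4.5 and 4.6 use the bound $|b_2(x,\mu)-b_2(x,\nu)|\le L\|\mu-\nu\|$. The $\rho_2$ hypothesis gives only $L\sqrt{\|\mu-\nu\|/2}$.

For example, take $d=1$, $b_2(x,\mu)=\rho_2(\mu,\delta_0)$, $\nu=\delta_0$ and $\mu=(1-p)\delta_0+p\delta_1$. Then $b_2$ changes by $\sqrt p$, while $\|\mu-\nu\|=2p$ and $W_1(\mu,\nu)=p$. So the theorem as stated needs a further argument.

The closest later results are more general in other directions.

- Bogachev, Röckner and Shaposhnikov [3] assume Lipschitz dependence in weighted total variation. They use Harris' theorem and estimates for Fokker–Planck–Kolmogorov equations.
- Wang [4] works in total variation, using a Harris-type theorem, Girsanov's theorem and a fixed point for the frozen equation.
- Eberle, Guillin and Zimmer [5] treat interactions $\int\vartheta(x,y)\,\mu(dy)$ by reflection coupling.
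- Hua, Wang and Xie [6] use derivative estimates for the frozen semigroup. They work in dual distances such as weighted total variation and $W_1$.
- Huang, Kopfer and Ren [7] allow $W_2$-Lipschitz dependence. They need dissipativity at large distances and use Harnack, log-Sobolev and Talagrand inequalities.

I know of no earlier argument that covers the stated hypotheses of [1].

### What is new

The proof consists of three short lemmas about ordinary diffusions, combined in Proposition 4. The nonlinear equation appears only in Section 5.

The new ingredient is Lemma 3. It bounds $W_2$ by a weighted $\chi^2$ norm through an explicit coupling, without reversibility or a Poincaré inequality. This removes the square-root loss above. In the total variation setting that the argument of [1] covers, that coupling can be skipped.

## 2. Notation

Call a Borel drift $b(t,x)$ *admissible* if it is $2L$-Lipschitz in $x$ and $|b-b_1|\le r/2$. The equation $dX=b(t,X)\,dt+dB$ then has a unique solution, with transition kernels $Q_{s,t}$. In Sections 2–4 all constants depend only on $d,b_1,L,r,M$, so they are uniform over admissible drifts. The value of $C$ may change from line to line.

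Set
$$\psi(x)=\sqrt{1+|x|^2},\qquad \kappa=\min(r/4,1),\qquad V=e^{\kappa\psi}\ge1.$$
Leaving the common mass of $\mu$ and $\nu$ in place gives $W_2(\mu,\nu)^2\le2\int|x|^2\,d|\mu-\nu|$. Since also $\|\mu-\nu\|\le2$,
$$\mathbf d(\mu,\nu)^2\le C\|\mu-\nu\|_V.\tag{3}$$

For a bounded progressively measurable process $\varphi$ on a bounded time interval, the *Girsanov density* is
$$R=\exp\Big(\int\varphi\,dB-\tfrac12\int|\varphi|^2\,du\Big).$$
Under the probability $R\cdot\mathsf P$, the process $B-\int\varphi\,du$ is a Brownian motion.

## 3. Three lemmas on ordinary diffusions

The first lemma is standard. We prove it using coupling by change of measure [8] and the weighted norm of Hairer and Mattingly [9].

**Lemma 1.** *There are $c,K,\lambda,C>0$ such that, for every admissible drift, all $s\le t$, and every signed measure $\sigma$ of total mass zero,*
$$Q_{s,t}V\le(Q_{s,t}V^2)^{1/2}\le e^{-c(t-s)}V+K,\tag{4}$$
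$$\|\sigma Q_{s,t}\|_V\le Ce^{-\lambda(t-s)}\|\sigma\|_V.\tag{5}$$
*If the drift does not depend on time, it has a unique invariant law $\pi\in\mathcal P$, and $\pi(V)\le K$.*

*Proof.* Let $\mathcal L=\frac12\Delta+b\cdot\nabla$. For $|x|\ge M$,
$$\mathcal LV^2/V^2\le\kappa\big(-r|x|/\psi+2\kappa+d/\psi\big).$$
The right side has a negative limit as $|x|\to\infty$. Hence $\mathcal LV^2\le2c(K^2-V^2)$ everywhere, for suitable $c,K>0$. Itô's formula, with localization, and Jensen's inequality give (4).

For (5), consider a time interval of length one, say $[0,1]$, and let $Q=Q_{0,1}$. Let $X$ start at $x$ and put $Y_t=X_t+(1-t)(y-x)$. Then $Y_0=y$, $Y_1=X_1$, and $dY=b(t,Y)\,dt+dB-\varphi\,dt$, where
$$\varphi_t=b(t,Y_t)-b(t,X_t)+y-x,\qquad|\varphi_t|\le k:=(2L+1)|x-y|.$$
So $X_1$ has law $Q(y,\cdot)$ under $R\cdot\mathsf P$. Since $R\wedge1\ge e^{-|\log R|}$ and $\mathsf E|\log R|\le k+k^2/2$, Jensen's inequality gives
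$$\|Q(x,\cdot)-Q(y,\cdot)\|\le\mathsf E|R-1|=2-2\,\mathsf E(R\wedge1)\le2-2e^{-k-k^2/2}.$$

Put $\gamma=e^{-c}$ and $v=V(x)+V(y)\ge2$. On the bounded set of pairs with $(1-\gamma)v\le4K$, the last bound is at most $2-2\alpha$ for some $\alpha>0$. Let $A=K/\alpha$. For all $x,y$,
$$\|Q(x,\cdot)-Q(y,\cdot)\|_{A+V}\le A\|Q(x,\cdot)-Q(y,\cdot)\|+\gamma v+2K\le2A+\tfrac{1+\gamma}2v\le q(2A+v),$$
where $q=\frac{2A+1+\gamma}{2A+2}<1$. The middle inequality uses $\alpha A=K$ on the bounded set and $2K\le\frac{1-\gamma}2v$ off it.

Integrating against $\sigma^+(dx)\,\sigma^-(dy)/\sigma^+(\mathbb R^d)$ gives $\|\sigma Q\|_{A+V}\le q\|\sigma\|_{A+V}$. Iterate, and use (4) on the remaining fraction of a unit interval. This proves (5).

Finally, let the drift be time independent, with semigroup $P_t$. By (4) and (5), $\|\delta_0P_{t+s}-\delta_0P_t\|_V\le Ce^{-\lambda t}$. So $\delta_0P_t$ converges in $\|\cdot\|_V$ to an invariant law $\pi$, and $\pi(V)\le K$ by (4). By (5),
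$$\|P_t(x,\cdot)-\pi\|_V\le Ce^{-\lambda t}V(x).\tag{6}$$
Dominated convergence gives $\|\nu P_t-\pi\|\to0$ for every $\nu\in\mathcal P$, so $\pi$ is unique. ∎

Until Section 5, fix two admissible drifts:

- $b(x)$, with semigroup $P_t$ and invariant law $\pi$;
- $\tilde b(t,x)$, with kernels $Q_{s,t}$.

Put $\eta(t)=\sup_x|\tilde b(t,x)-b(x)|\le r$. For a finite signed measure $\sigma$, define
$$N(\sigma)=\sup\{\sigma(f):f\text{ bounded Borel},\ \pi(f^2/V)\le1\}.$$
By $L^2$ duality, $N(h\pi)=\pi(h^2V)^{1/2}$, and $N(\sigma)=\infty$ unless $\sigma\ll\pi$. In particular, $\|\sigma\|\le N(\sigma)$ and $N(\pi)\le\sqrt K$.

**Lemma 2.** *There are $T,C_1>0$ such that, whenever $N(\sigma)<\infty$,*
$$N(\sigma P_T)\le\tfrac14N(\sigma)\qquad\text{if }\sigma(\mathbb R^d)=0,\tag{7}$$
$$N(\sigma Q_{s,t}-\sigma P_{t-s})\le C_1N(\sigma)\sup_{[s,t]}\eta\qquad\text{if }0\le t-s\le T.\tag{8}$$

*Proof.* Both bounds follow from a form of Schur's test. Let $S$ be a difference of two Markov kernels, and let $\Pi$ be a Markov kernel preserving $\pi$. Suppose that
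$$(Sf)^2\le\beta^2\,V\cdot\Pi(f^2/V)\qquad\text{for all bounded }f.\tag{9}$$
Dividing by $V$ and integrating gives $\pi((Sf)^2/V)\le\beta^2\pi(f^2/V)$. Hence $N(\sigma S)\le\beta N(\sigma)$.

For (7), take $S(x,\cdot)=P_T(x,\cdot)-\pi$, so that $\sigma S=\sigma P_T$. By Cauchy–Schwarz and (6), inequality (9) holds with $\Pi(x,\cdot)=\frac12(P_T(x,\cdot)+\pi)$ and $\beta^2=2Ce^{-\lambda T}$. Choose $T$ so that $\beta\le\frac14$.

For (8), take $S=Q_{s,t}-P_{t-s}$ and put $\bar\eta=\sup_{[s,t]}\eta$. Let $X$ have drift $b$ and start from $x$ at time $s$. Let $R$ be the Girsanov density of $\varphi_u=\tilde b(u,X_u)-b(X_u)$ on $[s,t]$. Then
$$Sf(x)=\mathsf E[(R-1)f(X_t)].$$
Burkholder's inequality gives $\|\log R\|_{L^8}\le C\bar\eta$, and $\mathsf ER^8\le e^{28r^2T}$. Since $|R-1|\le(1+R)|\log R|$, we get $\|R-1\|_{L^4}\le C\bar\eta$. By Hölder's inequality and (4),
$$(Sf)^2(x)\le\|R-1\|_{L^4}^2\,\big(P_{t-s}V^2(x)\big)^{1/2}\,P_{t-s}(f^2/V)(x)\le C\bar\eta^2\,V(x)\,P_{t-s}(f^2/V)(x).$$
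This is (9) with $\Pi=P_{t-s}$. ∎

The next lemma is the key step. Its unweighted form is known when $\pi$ satisfies a Poincaré inequality [10, 11, 12]. The idea here is that moving a small mass $g$ along a whole path has the same effect as sliding all the mass on the path by $g$. The second operation has quadratic cost of order $g^2$. Bounding $W_2$ by following a semigroup goes back to Otto and Villani [13], and the sliding is akin to shift-coupling [14].

**Lemma 3.** *For every $\mu\in\mathcal P$, we have $\mathbf d(\mu,\pi)\le C\,N(\mu-\pi)$.*

*Proof.* We may assume $N(\mu-\pi)<\infty$. Since $\|\cdot\|\le N$, only $W_2$ needs a bound. By (7), the series $h\pi:=3\sum_{n\ge0}(\mu-\pi)P_{nT}$ converges in the norm $N$, and
$$\mu=\pi+\tfrac13\big(h\pi-(h\pi)P_T\big),\qquad\pi(h^2V)^{1/2}\le4N(\mu-\pi).\tag{10}$$

*A Lipschitz path with all marginals equal to $\pi$.* Let $\xi\sim\pi$ be independent of $B$. For each $a\in[0,1]$, solve pathwise
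$$Y^a_t=\xi+a^2\int_0^tb(Y^a_s)\,ds+aB_t,\qquad0\le t\le T,$$
and put $Z_a=Y^a_T$. Extend this by $Z_a=Z_0=\xi$ for $a<0$ and $Z_a=Z_1$ for $a>1$. By Brownian scaling, the law of $Z_a$ given $\xi$ is $P_{a^2T}(\xi,\cdot)$ for $a\in[0,1]$. So every $Z_a$ has law $\pi$.

Let $G=1+|\xi|+\sup_{t\le T}|B_t|$. Gronwall's lemma gives $|Y^a_t|\le CG$, and therefore
$$|Y^a_t-Y^{a'}_t|\le CG|a-a'|+2L\int_0^t|Y^a_s-Y^{a'}_s|\,ds.$$
By Gronwall's lemma again, $|Z_a-Z_{a'}|\le CG|a-a'|$ for all real $a,a'$.

*Sliding along the path.* The path is constant on $(-\infty,0]$ and on $[1,\infty)$. So for bounded $f$ and $|z|\le1$,
$$\int_{-1}^2f(Z_{a-z})\,da=\int_{-1}^2f(Z_a)\,da+z\big(f(Z_0)-f(Z_1)\big).$$
Let $g=h\mathbf 1_{\{|h|\le1\}}$, and let $U$ be uniform on $[-1,2]$ and independent of $(\xi,B)$. Put $z=g(\xi)$, divide by $3$ and take expectations. This shows that $Z_{U-g(\xi)}$ has law
$$\mu'=\pi+\tfrac13\big(g\pi-(g\pi)P_T\big).$$
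Since $Z_U\sim\pi$ and $\mathsf E[G^2\mid\xi]\le CV(\xi)$,
$$W_2(\mu',\pi)^2\le\mathsf E|Z_{U-g(\xi)}-Z_U|^2\le C\,\mathsf E[G^2g(\xi)^2]\le C\pi(h^2V).$$
Finally, $|h-g|\le h^2$. So (3), (4) and (10) give
$$W_2(\mu,\mu')^2\le C\|\mu-\mu'\|_V\le C\pi(|h-g|V)\le C\pi(h^2V).$$
The triangle inequality and (10) finish the proof. ∎

## 4. The linear estimate

**Proposition 4.** *There are $\eta_0,\theta,C_*>0$ such that, if $\eta(t)\le\eta_0$ for all $t$, then for all $\mu_0\in\mathcal P$ and $t\ge0$,*
$$e^{\theta t}\,\mathbf d(\mu_0Q_{0,t},\pi)\le C_*\Big(\mu_0(V)^{1/2}+\sup_{s\le t}e^{\theta s}\eta(s)\Big).\tag{11}$$

*Proof.* Take $\eta_0=1/(4C_1)$, and take $\theta\in(0,\lambda/2]$ with $e^{\theta T}\le\frac32$. Let $\nu_t=\pi Q_{0,t}$. By (3) and (5),
$$\mathbf d(\mu_0Q_{0,t},\nu_t)\le C\mu_0(V)^{1/2}e^{-\theta t}.$$

By Lemma 3, it remains to bound $n(t)=N(\nu_t-\pi)$. We use induction on $\lceil t/T\rceil$, starting from $n(0)=0$. With $s=\max(t-T,0)$,
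$$\nu_t-\pi=(\nu_s-\pi)P_{t-s}+\nu_s(Q_{s,t}-P_{t-s}).$$
Either $t-s=T$ or the first term vanishes. So Lemma 2 gives
$$n(t)\le\tfrac14n(s)+C_1\big(\sqrt K+n(s)\big)\sup_{[s,t]}\eta\le\tfrac12n(s)+C_1\sqrt K\sup_{[s,t]}\eta.$$
Put $H(t)=\sup_{u\le t}e^{\theta u}\eta(u)$. Multiplying by $e^{\theta t}$, we get
$$e^{\theta t}n(t)\le\tfrac34e^{\theta s}n(s)+\tfrac32C_1\sqrt K\,H(t).$$
Since $H$ is nondecreasing, the induction gives $e^{\theta t}n(t)\le6C_1\sqrt K\,H(t)$. ∎

## 5. Proof of the Theorem

Let
$$0\le\varepsilon\le\varepsilon_0:=\min\Big\{1,\ \frac r{2D},\ \frac{\eta_0}{2D},\ \frac1{2C_*L}\Big\}.$$
For $m\in\mathcal P$, the frozen drift $b^m=b_1+\varepsilon b_2(\cdot,m)$ is admissible, and
$$\sup_x|b^m(x)-b^{m'}(x)|\le\min\Big\{\eta_0,\ \frac{\mathbf d(m,m')}{2C_*}\Big\}.\tag{12}$$

**Existence and uniqueness.** As in [4], let $\Phi(m)$ be the invariant law of $b^m$. The invariant laws of (1) are exactly the fixed points of $\Phi$.

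Apply (11) with $b=b^m$, $\tilde b=b^{m'}$ and $\mu_0=\Phi(m')$. Divide by $e^{\theta t}$ and let $t\to\infty$. By (12),
$$\mathbf d(\Phi(m'),\Phi(m))\le\tfrac12\mathbf d(m',m).$$
By Lemma 1, $\Phi$ maps all of $\mathcal P$ into the set $\mathcal P_2$ of laws with finite second moment. This set is complete for $\mathbf d$: a Cauchy sequence converges both in $W_2$ [15, Theorem 6.18] and in total variation, and the limits agree. By Banach's theorem, $\Phi$ has exactly one fixed point $\pi^\varepsilon$ in $\mathcal P$.

**Convergence.** Take a solution of (1) with $I(\mu_0)<\infty$, and note that $\mu_0(V)\le eI(\mu_0)$. Let $b=b^{\pi^\varepsilon}$ and $\tilde b(t,\cdot)=b^{\mu_t}$, so that $\mu_t=\mu_0Q_{0,t}$. The quantity
$$F(t)=\sup_{s\le t}e^{\theta s}\,\mathbf d(\mu_s,\pi^\varepsilon)$$
is finite by (3) and (4). By (11) and (12),
$$F(t)\le C_*\mu_0(V)^{1/2}+\tfrac12F(t).$$
Hence $F(t)\le2C_*\big(eI(\mu_0)\big)^{1/2}$ for all $t$. ∎

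## 6. Comparison with earlier proofs

Suppose $b_2$ is Lipschitz in total variation and only total variation convergence is wanted. Then one can read $\mathbf d$ as $\|\mu-\nu\|$ throughout and apply Banach's theorem in $\mathcal P$. Lemma 3 reduces to the Cauchy–Schwarz bound $\|\sigma\|\le N(\sigma)$.

With or without this restriction, the following steps of [1] are no longer needed:

- the Harnack inequality, and the transfer of the Dobrushin condition to the perturbed drift by Pinsker's inequality;
- the finite-time stability estimate between two nonlinear solutions;
- the iteration of a contraction whose factor depends on the initial law;
- the passage from a fixed point of the nonlinear time-$T$ map to a stationary solution.

The proof also avoids the transition density estimates of [3], the reflection coupling of [5], the derivative estimates of [6] and the functional inequalities of [7]. Existence, uniqueness and the rate all come from the single inequality (11).

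## Appendix. Nonlinear Markov chains

For completeness we prove [1, Theorem 2.2]. The notation here is independent of the above. Part (i) is Butkovsky's argument in condensed form. In part (ii) we derive all the counterexamples from his example on $\mathbb N$, with a shorter verification.

Let $P_\mu$ be Markov kernels on a measurable space, indexed by its probability measures, and let $\mu_{n+1}=\mu_nP_{\mu_n}$. Assume that $\alpha>0$ and that, for all $x,y,\mu,\nu$,
$$\|P_\mu(x,\cdot)-P_\nu(y,\cdot)\|\le2(1-\alpha),\qquad\|P_\mu(x,\cdot)-P_\nu(x,\cdot)\|\le\lambda\|\mu-\nu\|.\tag{13}$$

**Theorem A.** *(i) If $0\le\lambda\le\alpha$, there is a unique invariant law $\pi$. The distance $\|\mu_n-\pi\|$ is at most $2(1-\alpha+\lambda)^n$ if $\lambda<\alpha$, and at most $2/(\lambda n)$ if $\lambda=\alpha$.*

*(ii) If $\alpha<\lambda\le1$, each of existence, uniqueness and convergence to a given invariant law can fail.*

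*Proof.* (i) For two trajectories let $p_n=\frac12\|\mu_n-\nu_n\|$. Apply the second bound in (13) to the common part $\mu_n\wedge\nu_n$, and the first bound to the remainders. This gives
$$p_{n+1}\le(1-p_n)\lambda p_n+p_n(1-\alpha).$$
Hence $p_n\le(1-\alpha+\lambda)^n$. If $\lambda=\alpha$, then $1/p_{n+1}\ge1/p_n+\lambda$, so $p_n\le1/(\lambda n)$.

Taking $\nu_0=\mu_k$ shows that $(\mu_n)$ is Cauchy. Its limit $\pi$ is invariant, because $\mu\mapsto\mu P_\mu$ is nonexpansive. Taking $\nu_0=\pi$ gives the rates and uniqueness.

(ii) Decreasing $\lambda$ if necessary, assume $\alpha<\lambda<1$. For a law $\nu$ on $\{1,2,\dots\}$, put $c_j=\nu\{1,\dots,j\}$ and $c_0=0$. Define a measure $J(\nu)$ of mass $\lambda$ by
$$J(\nu)\{1,\dots,j\}=\max(\alpha,\lambda c_j),\qquad j\ge1.$$
Let $k=k(\nu)$ be the least $j$ with $\lambda c_j\ge\alpha$. Then $J(\nu)=\alpha\delta_1-\alpha\delta_k+\lambda\nu'$, where $\nu'$ is the image of $\nu$ under $j\mapsto\max(j,k)$. So $J$ is $\lambda$-Lipschitz on each level set of $k$.

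These level sets cut any segment of laws into finitely many intervals. The coordinates of $J$ are continuous, so by Fatou's lemma the Lipschitz bound extends to the closed intervals. Summing over them shows that $J$ is $\lambda$-Lipschitz everywhere. Also $J(\nu)\ge\alpha\delta_1$. Thus, for any map $\tau$ of $\{1,2,\dots\}$ into itself, the kernels
$$P_\nu(i,\cdot)=(1-\lambda)\delta_{\tau(i)}+J(\nu)$$
satisfy (13).

If $\tau(i)=i$, every $\nu$ with $c_1\ge\alpha/\lambda$ is invariant. Uniqueness fails, and a chain started at one invariant law does not converge to another.

If $\tau(i)=i+1$, an invariant law would satisfy $c_k=(1-\lambda)c_{k-1}+\lambda c_k$. Then $c_k=c_{k-1}$, contradicting the definition of $k$. So no invariant law exists. ∎
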